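\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\cc}{\mathsf c}
\newcommand{\cBB}{\mathsf c_{BB}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sym}{Sym}

\title{Uniqueness and branching of\\ martingale Benamou--Brenier geodesics}
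\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the martingale Benamou--Brenier problem with the convex cost $\pm\Tr a^p$, where $a$ is the instantaneous covariance, and answer for these costs the question of uniqueness in law raised by Huesmann and Trevisan. On the line the minimizer is always unique. In general dimension there are two thresholds. Uniqueness holds for all marginals and all dimensions if and only if $p\le1/2$. For $1/2<p<1$ an analogue of Brenier's theorem holds: the minimizer is unique whenever the initial law is absolutely continuous, and geodesics do not branch. For $p>1$, in high dimension, geodesics can branch and minimizers need not be Markov. The positive results for $p>1/2$ rest on a regularity theorem: in every dimension and for arbitrary marginals, the covariance of a minimizer has continuous paths.
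\end{abstract}

\section{Introduction}

Let $\mu,\nu$ be probability measures on $\R^d$ with finite second moments, in convex order. The Benamou--Brenier problem of martingale transport, introduced by Huesmann and Trevisan \cite{HT}, is
\begin{equation}\label{eq:bb}
\cBB(\mu,\nu)=\inf\Big\{\E\int_0^1\cc(a_t)\dd t:\ X\text{ continuous martingale},\ \mathrm d\qv X_t=a_t\dd t,\ X_0\sim\mu,\ X_1\sim\nu\Big\}.
\end{equation}
We consider the strictly convex power costs
\[
\cc(a)=\Tr a^p\quad(p>1),\qquad\qquad \cc(a)=-\Tr a^p\quad(0<p<1).
\]
The exponent $p=1$, for which every martingale is optimal, is excluded throughout. The range $p>1$ is the one treated in \cite{HT}, where it is linked with the porous medium equation. The case $p=1/2$ defines stretched Brownian motion \cite{BBHK}.

Problem \eqref{eq:bb} is meant to select a canonical martingale between $\mu$ and $\nu$. In classical transport the corresponding fact is Brenier's theorem \cite{Br}, together with the fact that geodesics do not branch. Here, strict convexity shows that all minimizers solve one and the same martingale problem. Its coefficient, however, is only known to be measurable, and it may be unbounded and degenerate. For this reason uniqueness in law was left open in \cite[Remark 4.4]{HT}. Our main result is the following.

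\begin{theorem}\label{thm:main}
Assume that $\cBB(\mu,\nu)<\infty$, which is automatic for $p<1$. Then \eqref{eq:bb} has a minimizer, and the following hold.
\begin{enumerate}
\item[(i)] If $d=1$ or $p\le1/2$, the minimizer is unique in law and strong Markov.
\item[(ii)] If $1/2<p<1$ and $\mu$ is absolutely continuous, the minimizer is unique in law and strong Markov.
\item[(iii)] If $1/2<p<1$ and $s\in(0,1)$, two minimizers whose laws agree on $[0,s]$ have the same law. The restriction of a minimizer to $[s,1]$ is strong Markov, and it is the only minimizer between its marginals.
\end{enumerate}
On the other hand, for every $p>1/2$ there is $d_0(p)$ such that the following hold for $d\ge d_0(p)$.
\begin{enumerate}
\item[(iv)] For some $\mu,\nu$, there are two minimizers with different curves of marginal laws.
\item[(v)] If $p>1$, then for $\mu=\delta_0$, some $\nu$ and some $s\in(0,1)$, there are two minimizers with the same curve of marginal laws, whose laws agree on $[0,s]$ and differ on $[s,1]$. Neither is Markov.
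\end{enumerate}
\end{theorem}

Thus stretched Brownian motion is the endpoint of the range of unconditional uniqueness. No irreducibility and no condition on $\nu$ are needed in (ii). Part (iv) shows that the uniqueness asserted in \cite[Remark 4.4]{HT} for the Fokker--Planck formulation holds for the diffusion coefficient, but not for the curve of measures.

The positive statements for $p>1/2$ come from a regularity theorem.

\begin{theorem}\label{thm:reg}
Let $p>1/2$ and let $X$ be a minimizer with finite cost, in any dimension and for any marginals. Then $a$ has a version with continuous paths on $[0,1)$, and $\Tr a_t^p$ is a martingale. If $p<1$, then $a_t^{1-p}$ is a supermartingale for the order of symmetric matrices.
\end{theorem}

The proof does not use potentials, whose existence and regularity are not known in this generality. We perturb $X$ by revealing to it, slightly in advance, a weak signal about its own future. This keeps both marginals exactly, and the second variation gives an inequality of Jacobi type, which confines a function of $a$ near a supermartingale. Once $a$ is continuous along paths, the perturbation theorem of Stroock and Varadhan applies. It shows that a minimizer is determined by its initial position and ``velocity'' $(X_0,a_0)$: for all times if $p<1$, and until $a$ becomes singular if $p>1$. The counterexamples come from a map $\R^{2n}\to[0,\infty)$ which, for large $n$, folds martingales in $\R^{2n}$ into martingales in $\R^n$ without increasing the cost.

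\paragraph*{Related literature.}
Existence and duality for superlinear costs are due to \cite{TT,HT}. For $p=1/2$, uniqueness and the Markov property were proved in \cite{BBHK}, and the representation by Bass martingales in \cite{BBST}. Our short argument for $p\le1/2$ is an easy extension of that case. Even for $p=1/2$, verification through potentials can fail when $d\ge2$ \cite{BHP}. For general $p$, the problem with $d=1$, a Dirac initial law and a two-point terminal law was solved in \cite{BZ}. The first order condition obtained by changing time (Lemma~\ref{lem:energy}) is due to \cite{BB} in dimension one. For a calibration problem with partial marginal constraints, uniqueness is derived in \cite{CCLR} from a dual optimizer and the associated stochastic equation. Discretizations of \eqref{eq:bb} with $p=2$ are studied in \cite{BBV}. To our knowledge, uniqueness for general marginals was not known for any exponent $p>1/2$, even on the line, and neither was a counterexample.

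Some of our tools have relatives elsewhere. Conditioning on a weak signal is the mechanism of stochastic localization \cite{El}. Exchanging paths at a meeting time is used as in \cite{Ho}. A choice between two orthogonal subspaces also appears in the counterexamples to Kellerer's theorem of \cite{PRS}. In the proof of (ii), Macbeath regions \cite{Mac} take the place of a disintegration theorem such as that of \cite{CD}.

\paragraph*{Outline.}
Section~\ref{sec:not} fixes notation and states the results we quote. Section~\ref{sec:var} computes the first and second variation and proves Theorem~\ref{thm:reg}. The uniqueness statements are proved in Sections~\ref{sec:uni} and~\ref{sec:one}, and the counterexamples are built in Section~\ref{sec:non}. Section~\ref{sec:con} lists what remains open. Appendix~\ref{app} contains the proof of the folding inequality.

\section{Notation and basic facts}\label{sec:not}

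We write $\Sym^d_+$ for the non-negative symmetric $d\times d$ matrices and $|\cdot|$ for the Hilbert--Schmidt norm. The space $\mathcal P_2$ of laws with finite second moment carries the Wasserstein topology. Large and small positive constants, which may change from line to line, are denoted by $C$ and $\gamma$.

\paragraph*{Cost functionals.}
We use $\cc$ for matrices of any size, including scalars, and put $\cc'(a)=\pm p\,a^{p-1}$. By convexity and orthogonal invariance, for any orthogonal decomposition of the space,
\begin{equation}\label{eq:pinch}
\cc(a)\ge\textstyle\sum_i\cc(a_{ii}),\qquad a_{ii}\text{ the diagonal blocks of }a .
\end{equation}
The function $\sigma\mapsto\Tr(\sigma\sigma^\top)^p$ is a power of a Schatten norm. It is convex and $C^1$ for $p>1/2$, and $C^2$ for $p>1$.

\paragraph*{Martingales.}
A martingale, on any filtered space, is \emph{admissible} if it is continuous and square integrable and $\mathrm d\qv X_t=a_t\dd t$. We call $a$ its covariance. Let $\M(\mu,\nu)$ be the set of laws of admissible martingales from $\mu$ to $\nu$. It is non-empty by Strassen's theorem and Brownian martingale representation. The cost $J=\E\int_0^1\cc(a_t)\dd t$ depends only on the law. A \emph{minimizer} is a law of finite cost which minimizes $J$ given its marginals at times $0$ and $1$. On path space we use the usual augmentation of the canonical filtration. We quote three results.
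\begin{enumerate}
\item[(F1)] (\cite[Theorem 2.5]{Tr}) Let $(Y_t,b_t)$ be a measurable process in $\R^d\times\Sym^d_+$, with $t\mapsto\operatorname{Law}(Y_t)$ continuous in $\mathcal P_2$ and $\E\int_0^1|b_t|\dd t<\infty$. Suppose that $\frac{\mathrm d}{\mathrm dt}\E f(Y_t)=\frac12\E\Tr(b_t\nabla^2f(Y_t))$ weakly, for all $f\in C_c^\infty$. Then some admissible martingale $X$ has the same one-time marginals as $Y$ and has covariance $\alpha(t,X_t)$, where $\alpha(t,x)=\E[b_t\mid Y_t=x]$.
\item[(F2)] (\cite[Section 7.1]{SV}) There is $\eps_d\in(0,1)$ such that, in dimension at most $d$, the driftless martingale problem is well posed for every Borel coefficient $\alpha(t,x)$ with $(1-\eps_d)I\le\alpha\le(1+\eps_d)I$. Solutions up to a stopping time are then unique as well.
\item[(F3)] (\cite{WW,JY}) Every martingale law on $C([0,1];\R^d)$ is a mixture of extreme points of the set of such laws. Under an extreme law, $\F_0$ is trivial and every martingale is a stochastic integral of $X$ plus a constant. In particular, every martingale is continuous.
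\end{enumerate}

\begin{lemma}\label{lem:basic}
(a) If a minimizer is a mixture of martingale laws, then almost all of them are minimizers. (b) If $P,P'\in\M(\mu,\nu)$ are minimizers, there is a Borel map $\alpha$ such that $a_t=\alpha(t,X_t)$ for a.e.\ $t$, both $P$-a.s.\ and $P'$-a.s.
\end{lemma}

\begin{proof}
(a) Otherwise, the Jankov--von Neumann theorem lets us replace measurably each non-optimal component by a cheaper law with the same marginals. (b) Apply (F1) to $(X,a)$ under the minimizer $\frac12(P+P')$. By Jensen's inequality and strict convexity, the new martingale is strictly cheaper unless $a_t=\alpha(t,X_t)$.
\end{proof}

\section{First and second variation}\label{sec:var}

\begin{lemma}[conservation of energy]\label{lem:energy}
Let $\eps\ge0$ and let $P$ be a minimizer for the cost $\cc(a)+\eps|a|^2$. Then $e_t=|p-1|\Tr a_t^p+\eps|a_t|^2$ agrees, for a.e.\ $t$, with a martingale on $[0,1)$.
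\end{lemma}

\begin{proof}
Let $A\in\F_s$, and let $h$ be a bounded function supported in $(s,1)$ with zero integral. For small $|\theta|$, run $X$ with the new clock $t+\theta\one_A\int_0^th$. The endpoints are unchanged, and the derivative of the cost at $\theta=0$ is $-\E[\one_A\int e_th_t\dd t]$. Hence $t\mapsto\E[\one_Ae_t]$ is a.e.\ constant on $(s,1)$. It follows that $\E[\delta^{-1}\int_s^{s+\delta}e_t\dd t\mid\F_s]$ does not depend on $\delta$ and is a martingale in $s$. It equals $e_s$ at the Lebesgue points of $t\mapsto e_t\in L^1(P)$.
\end{proof}

For convex costs bounded below by a power larger than one, minimizers exist when the value is finite \cite{TT,HT}. The lemma gives the remaining cases.

\begin{proposition}\label{prop:ex}
For $p<1$, a minimizer exists, and $\cBB(\mu,\cdot)$ is convex and lower semicontinuous on $\mathcal P_2$. For $p\le1/2$, the minimizer is unique.
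\end{proposition}

\begin{proof}
Let $P_j\in\M(\mu,\nu_j)$, with $\nu_j\to\nu$ in $\mathcal P_2$. Suppose that under $P_j$ the process $\Tr a^p$ is dominated by a martingale of mean at most $C$. By the maximal inequality, the Lipschitz constants of $\qv X$ are tight. So a subsequence of the laws of $(X,\qv X)$ converges, and the limit gives some $P\in\M(\mu,\nu)$. Convex integral functionals are weakly$^*$ lower semicontinuous, and $\int_0^1\Tr a^p\le C(\Tr\qv X_1)^p$ is uniformly integrable. Therefore $J(P)\le\liminf J(P_j)$.

Take a minimizing sequence and replace its $j$-th element by $X_0+\int\one_{|a|\le R_j}\mathrm dX$. If $R_j$ is large enough, the costs still converge to $\cBB(\mu,\nu)$, and the terminal laws $\nu_j$ converge to $\nu$. Let $\eps_jR_j^2\to0$, $\eps_j>0$, and let $P_j\in\M(\mu,\nu_j)$ minimize the cost $\cc+\eps_j|\cdot|^2$. By Lemma~\ref{lem:energy} the previous paragraph applies, and gives existence. Applied to minimizers, it gives lower semicontinuity. Convexity is clear.

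Let $p\le1/2$. Write two minimizers as $X_0+\int\sigma\dd W$ and $X_0+\int\sigma'\dd W$, with $\sigma,\sigma'\in\Sym^d_+$, on a common space and with the same $(X_0,W)$, by the Yamada--Watanabe construction. Their average $\bar X$ has $J(\bar X)\le\cBB(\mu,\nu)$, because $\Tr\sigma^{2p}$ is concave. If the two processes differ, the law $\bar\nu$ of $\bar X_1$ is strictly below $\nu$ in convex order, and any $Q\in\M(\bar\nu,\nu)$ has $J(Q)<0$. Run $\bar X$ on $[0,1-\eps]$ and $Q$ on $[1-\eps,1]$. The cost is $(1-\eps)^{1-p}J(\bar X)+\eps^{1-p}J(Q)$, which is less than $\cBB(\mu,\nu)$ for small $\eps$, a contradiction.
\end{proof}

For the rest of this section, $p>1/2$ and $P$ is a minimizer which is extreme in the sense of (F3). Let $w$ be the continuous martingale which agrees a.e.\ with $\Tr a^p$. Fix $R>\max(w_0,1)$ and put
\[
\tau=\inf\{t:w_t\ge R\}\wedge(1-1/R).
\]
Let $\Pi_t$ be the orthogonal projection on $\ran a_t$. Let $\T\subset(0,1)$ be the set of Lebesgue points of $t\mapsto\one_{t<\tau}(1,a_t,\Pi_t)\in L^1(P)$ at which $w_t=\Tr a_t^p$ a.s. It has full measure.

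Let $(N^0_u)_{u\le1}$ be a Brownian motion stopped at $\pm1$, multiplied by the constant $N_*$ for which $\E(N_1^0)^2=1$. Put $L(\sigma)=\cc(\sigma\sigma^\top)$, and choose $K$ so that
\begin{equation}\label{eq:semi}
L(\sigma+\eta)\le L(\sigma)+DL(\sigma)\eta+K|\eta|^2 .
\end{equation}
For $p<1$, we take $K=0$, and \eqref{eq:semi} holds everywhere by concavity. For $p>1$, we require \eqref{eq:semi} for $|\sigma|^2\le dR^{1/p}$ and $|\eta|\le2N_*+1$, and also $K>\cc'(R^{1/p}+1)$.

\begin{lemma}[Jacobi inequality]\label{lem:jacobi}
Let $s\in\T$, and let $\rho>s$ be a stopping time with finitely many values, all in $\T$. Let $k$ be a bounded $\F_\rho$-measurable vector vanishing on $\{\rho\ge\tau\}$. Put $v=a_\rho k$ and $\bar v=\E[v\mid\F_s]$. Then, for $\kappa\in(0,1)$,
\begin{equation}\label{eq:jacobi}
\E\big[\bar v\cdot(K-\cc'(a_s+\kappa I))\bar v\big]\le\E\big[v\cdot(K-\cc'(a_\rho))v\big].
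\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a variation with the same marginals.} Fix $\delta>0$. Let $(k_u)$ be a bounded predictable process which vanishes on $[0,s+\delta]$ and after $\tau$, and suppose that $M=\int k_u\cdot\mathrm dX_u$ is bounded. Define the bounded processes
\[
\xi_u=\E\Big[\int_0^1a_rk_r\dd r\,\Big|\,\F_u\Big],\qquad V_u=\xi_u-\int_0^ua_rk_r\dd r .
\]
Then $V=0$ after $\tau$, and $MX+V$ is a martingale. By (F3), $\mathrm d\xi=H\dd X$. Put $\sigma=a^{1/2}$ and $\zeta=H\sigma$. Let $N$ be an independent copy of $N^0$, run on $[s,s+\delta]$ instead of $[0,1]$, and constant before and after. For small $\theta>0$ set
\[
D=1+\theta NM\ge\tfrac12,\qquad\tilde X=X+\theta NV/D .
\]
Both $D$ and $D\tilde X=X+\theta N(MX+V)$ are martingales. So $\tilde X$ is a martingale under the measure with density $D_1$. Under this measure $X$ still has law $P$, since $\E N_1=0$. As $\tilde X_0=X_0$ and $\tilde X_1=X_1$, the process $\tilde X$ is a competitor. Since $M=0$ while $N$ moves, its covariance is
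\[
\tilde a=(\sigma+\eta)(\sigma+\eta)^\top+\theta^2\dot{\qv N}\,\xi\otimes\xi,\qquad\eta=\frac{\theta N\zeta}{D}-\frac{\theta^2N^2\,V\otimes\sigma k_u}{D^2}.
\]

\emph{Step 2: large values of $\zeta$.} For $p<1$, put $\ell=0$. For $p>1$, put $\ell=\theta^2|\zeta|^2\one_{\theta|\zeta|>1}$ and $\Lambda_u=\int_0^u\ell_r(1-r)^{-1}\mathrm dr$, and run $\tilde X$ with the new clock $1-(1-u)e^{-\Lambda_u}$. This clock maps $[0,1]$ onto itself and has derivative $(1+\ell)e^{-\Lambda}$. The cost becomes
\[
\E\int_0^1D\,e^{(p-1)\Lambda}(1+\ell)^{1-p}\Tr\tilde a^p\dd u .
\]
Before $\tau$ we have $|\tilde a|\le C(1+\ell)$. After $\tau$ we have $\ell=0$ and $\tilde a=a$, and $\E[\int_\tau^1\Tr a^p\mid\F_\tau]\le R$. So the cost exceeds $\E\int D\,\cc(\tilde a)\one_{\ell=0}\dd u$ by at most $C\,\E[\Lambda_1e^{(p-1)\Lambda_1}]$. This error is $o(\theta^2)$. Indeed, $\theta^{-2}\Lambda_1$ tends to zero a.s.\ and is dominated by $R\int_0^1|\zeta|^2$, which has an exponential moment because $\xi$ is a bounded martingale.

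\emph{Step 3: expansion.} For $b,E\in\Sym^d_+$, monotonicity of the scalar function $\cc'$ gives
\[
\cc(b+E)-\cc(b)\le\int_0^1\Tr\big(\cc'(b+rE+\kappa I)E\big)\dd r .
\]
On $\{\ell=0\}$ we combine this with \eqref{eq:semi}, multiply by $D$ and take expectations. The terms $\theta NM\,L(\sigma)$ and $\theta N\,DL(\sigma)\zeta$ have mean zero, because $N$ is centred and independent of $X$. Moreover $DL(\sigma)(V\otimes\sigma k_u)=2V\cdot\cc'(a)ak_u$, where $\cc'(a)a=\pm p\,a^p$. We divide the change in cost, which is non-negative, by $\theta^2$ and let $\theta\to0$. Dominated convergence yields
\begin{equation}\label{eq:second}
2\,\E\int_0^1V_u\cdot\cc'(a_u)a_uk_u\dd u\le\E\int_s^{s+\delta}\xi_u\cdot\cc'(a_u+\kappa I)\xi_u\dd\qv N_u+K\,\E|\xi_1-\xi_s|^2 .
\end{equation}
Stopping $M$ at a large level and passing to the limit removes the assumption that $M$ is bounded.

\emph{Step 4.} Take $k_u=\delta^{-1}k\one_{\rho<u\le(\rho+\delta)\wedge\tau}$ and let $\delta\to0$. Since $\rho\in\T$, we have $\xi_1\to v$ in $L^2$. Hence $\xi_u\to\bar v$ in $L^2$, uniformly for $u\in[s,s+\delta]$; for such $u$, $\xi_u$ vanishes on $\{u\ge\tau\}$. The left side of \eqref{eq:second} equals
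\[
2\,\E\iint_{u<r}a_rk_r\cdot\cc'(a_u)a_uk_u\dd u\dd r\longrightarrow\E[v\cdot\cc'(a_\rho)v].
\]
The function $u\mapsto\E\dot{\qv N}_u$ is a probability density on $[s,s+\delta]$, bounded by $C/\delta$, and $s\in\T$. So the right side tends to $\E[\bar v\cdot\cc'(a_s+\kappa I)\bar v]+K(\E|v|^2-\E|\bar v|^2)$. This is \eqref{eq:jacobi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The conclusions are preserved under mixtures. By (F3) and Lemma~\ref{lem:basic}(a), we may therefore assume that $P$ is extreme. Let $G(\lambda)=(K-\cc'(\lambda))^{-1}$. This function is non-negative, continuous and strictly increasing on $[0,R^{1/p}+1]$, and for $p<1$ it equals $\lambda^{1-p}/p$.

Fix $h\in\R^d$ and put $Z_t=\one_{t<\tau}\,h\cdot\Pi_tG(a_t)h$. For $A\in\F_s$ and $\eps>0$, apply Lemma~\ref{lem:jacobi} with $v=\one_{A\cap\{\rho<\tau\}}\one_{[\eps,\infty)}(a_\rho)G(a_\rho)h$. We get
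\begin{align*}
\E[h\cdot v]=\E\big[2h\cdot v-v\cdot(K-\cc'(a_\rho))v\big]&\le\E\big[2h\cdot\bar v-\bar v\cdot(K-\cc'(a_s+\kappa I))\bar v\big]\\
&\le\E\big[\one_{A\cap\{s<\tau\}}\,h\cdot G(a_s+\kappa I)h\big].
\end{align*}
Letting $\eps,\kappa\to0$,
\begin{equation}\label{eq:super}
\E[Z_\rho\mid\F_s]\le\one_{s<\tau}\,h\cdot G(a_s)h .
\end{equation}
For $t\in[0,1)$, let $S_t(h)$ be the essential supremum of $\E[Z_\rho\mid\F_t]$ over the stopping times $\rho>t$ with finitely many values in $\T$. This is a bounded supermartingale with right-continuous mean, so it has a c\`adl\`ag version. All martingales are continuous, so the Doob--Meyer decomposition shows that $S(h)$ jumps only downwards. For $t\in\T$, we have $S_t(h)\ge Z_t$ by the Lebesgue point property. Combining this with \eqref{eq:super}, we find almost surely a set $\mathcal I$ of full measure in $(0,\tau)$ on which
\begin{equation}\label{eq:sandwich}
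h\cdot\Pi_uG(a_u)h\le S_u(h)\le h\cdot G(a_u)h\quad\text{for all }h\in\mathbb Q^d,\qquad\Tr a_u^p=w_u .
\end{equation}

Fix such a path and any $t\in[0,\tau)$. Let $(a^+,\Pi^+)$ be a cluster point of $(a_u,\Pi_u)$ as $u\downarrow t$ in $\mathcal I$. Let $a^-$ be a cluster point of $a_u$ as $u\to t$ in $\mathcal I\setminus\{t\}$, from either side. Since $S_t(h)\le S_{t-}(h)$, \eqref{eq:sandwich} gives $\Pi^+G(a^+)\le G(a^-)$. Also $\ran a^+\subset\ran\Pi^+$. So the non-negative matrices $Q^\pm=G(a^\pm)-G(0)I$ satisfy
\[
h\cdot Q^+h\le h\cdot Q^-h\qquad\text{for }h\in\ran Q^+ .
\]
By the min-max principle, each ordered eigenvalue of $a^+$ is at most the corresponding one of $a^-$. But $\Tr(a^+)^p=w_t=\Tr(a^-)^p$, so the spectra coincide and $|Q^+|=|Q^-|$. Testing the last display on the eigenvectors of $Q^+$ gives $|Q^+|^2\le\Tr(Q^+Q^-)$. Hence $Q^+=Q^-$, that is, $a^+=a^-$. Thus $a_u$ has a limit along $\mathcal I$ at every $t\in[0,\tau)$, and this limit is a continuous version of $a$. As $R\to\infty$, we have $\tau\uparrow1$.

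For $p<1$, we have $\Pi_tG(a_t)=a_t^{1-p}/p$. By \eqref{eq:super} and right-continuity, $\one_{t<\tau}a_t^{1-p}$ is a supermartingale. It remains to let $R\to\infty$.
\end{proof}

\section{Uniqueness}\label{sec:uni}

From now on $p>1/2$, and the covariance of a minimizer is its continuous version. The matrix $a_0$ is $\F_0$-measurable, but it need not be a function of $X_0$.

\begin{proposition}[the initial data determine the geodesic]\label{prop:cauchy}
Let $P,P'\in\M(\mu,\nu)$ be minimizers under which $(X_0,a_0)$ has the same law. Then they agree up to the first time at which $\det a_t=0$. If $p<1$ or $d=1$, then $P=P'$.
\end{proposition}

\begin{proof}
Let $\alpha$ be given by Lemma~\ref{lem:basic}(b). Let $T$ be a stopping time such that $(X_{\cdot\wedge T},a_T)$ has the same law under $P$ and $P'$, on $\{T<1\}$. Condition on this pair and put $b=a_T$. If $p<1$ or $d=1$, then $\ran a_t\subset\ran b$ for $t\ge T$, by optional stopping of the non-negative supermartingale $a^{1-p}$ or $a^p$. Otherwise assume $\det b>0$, so that the same inclusion holds. Thus $X$ stays in $X_T+\ran b$, and if $b=0$ it stays constant.

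For $b\ne0$, let $U$ be the set of matrices $a$ on $\ran b$ with $(1-\eps_d)b<a<(1+\eps_d)b$, and let $T'$ be the first time after $T$ at which $a_t\notin U$. Since $a_t$ is the left derivative of $\qv X$, both $T'$ and $a_{T'}$ are determined by the path up to $T'$. On $[T,T']$, under either law, $X$ solves the martingale problem whose coefficient is $\alpha$ where $\alpha\in U$, and $b$ elsewhere. By (F2) and a linear change of variables, the laws agree up to $T'$.

Iterate this step, starting from $T=0$. By continuity of $a$, the successive times can accumulate before time $1$ only at a point where the rank of $a$ drops. This proves the first claim. If $p<1$ or $d=1$, we restart from that point, which is needed at most $d$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii), and of the Markov property in (i) and (ii)]
The first statement follows from Proposition~\ref{prop:cauchy}. Let $P$ be a minimizer. Concatenate $P$ on $[0,s]$ with any minimizer on $[s,1]$ between the marginals of $P$. The result is a minimizer with the same law of $(X_0,a_0)$, so it equals $P$. Next let $T>0$ be a stopping time, and resample the future after $T$ from its conditional law given $(T,X_T)$. This also gives a minimizer with the same law of $(X_0,a_0)$, hence $P$ again. This is the strong Markov property at $T$. Whenever the minimizer is unique, the same argument applies to all stopping times.
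\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}(ii)]
We show that $a_0$ is a function of $X_0$ under every minimizer $P$. Applied to the average of two minimizers, this gives the claim by Proposition~\ref{prop:cauchy}. Let $P_{x,b}$ be the conditional law given $(X_0,a_0)=(x,b)$.

\emph{Step 1: almost optimal potentials.} For a continuous $\psi$ of at most quadratic growth and $t<1$, let
\[
\phi(t,x)=\sup\E\Big[\psi(X_1)+\int_t^1\Tr a_u^p\dd u\Big],
\]
over admissible martingales on $[t,1]$ with $X_t=x$. Rescaling time shows that $\phi$ is a supremum of continuous functions which are affine and non-decreasing in $(1-t)^{1-p}$. So $\phi$ is lower semicontinuous, non-increasing in $t$, and convex in $(1-t)^{1-p}$. By concatenation, for such martingales and stopping times $T\in[t,1)$,
\begin{equation}\label{eq:dpp}
\phi(t,x)\ge\E\Big[\phi(T,X_T)+\int_t^T\Tr a_u^p\dd u\Big].
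\end{equation}
Taking $X_T$ with a fixed two-point law and $T\downarrow t$ shows that $\phi(t,\cdot)$ is concave.

By Proposition~\ref{prop:ex} and the Fenchel--Moreau theorem, $\cBB(\mu,\nu)$ is the supremum over $\psi$ of $\int\psi\dd\nu-\int\phi(0,\cdot)\dd\mu$. Let $(\psi_j,\phi_j)$ be a maximizing sequence. By concavity, $\phi_j$ is finite everywhere. The deficits
\[
\Delta_j(x,b)=\phi_j(0,x)-\E_{x,b}\Big[\psi_j(X_1)+\int_0^1\Tr a^p_u\dd u\Big]\ge0
\]
tend to zero in mean, and a.e.\ along a subsequence. We now condition $P_{x,b}$ at time $T$, or compress it to $[t,1]$. Since $\E_{x,b}\int_0^1\Tr a^p=\Tr b^p$, we obtain
\begin{align}
\phi_j(0,x)&\le\Delta_j(x,b)+\E_{x,b}\Big[\phi_j(T,X_T)+\int_0^T\Tr a^p_u\dd u\Big],\label{eq:cal}\\
\phi_j(t,x)&\ge\phi_j(0,x)-\Delta_j(x,b)-t\Tr b^p.\label{eq:time}
\end{align}

Suppose that $a_0$ is not a function of $X_0$. Apply Egorov's theorem to the triples $(x,b,b')$, where $b,b'$ are conditionally independent copies of $a_0$ given $X_0=x$. As $\mu$ is absolutely continuous, we get a compact set $F$ of positive Lebesgue measure, and two bounded families $b(x),b'(x)$, $x\in F$, with $|b(x)-b'(x)|\ge\gamma$. For both families, uniformly on $F$, we have $\Delta_j\to0$ and, for each $\eps>0$,
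\begin{equation}\label{eq:window}
\lim_{\delta\to0}P_{x,b}\big((1-\eps)b\le a_t\le(1+\eps)b\text{ for }t\le\delta\big)=1 .
\end{equation}
Here we used the continuity of $a$ and the inclusion $\ran a_t\subset\ran a_0$.

\emph{Step 2: adapted coordinates.} The $\phi_j$ need not be bounded modulo affine functions. We normalize them by means of the symmetric convex bodies
\[
M_j(x)=\{h:\ |h|\le1,\ 2\phi_j(0,x)-\phi_j(0,x+h)-\phi_j(0,x-h)\le1\}.
\]
Given $x$, let $f\ge0$ be a supporting affine function of $\phi_j(0,\cdot)$ at $x$, minus $\phi_j(0,\cdot)$. Then $f\le\lambda$ on $x+\lambda M_j(x)$ for $\lambda\le1$. So $x'\in x+\frac14M_j(x)$ implies $\frac14M_j(x)\subset M_j(x')$. Using this twice,
\begin{equation}\label{eq:mac}
x'\in x+\tfrac1{16}M_j(x)\quad\Longrightarrow\quad\tfrac14M_j(x)\subset M_j(x')\subset4M_j(x).
\end{equation}
We also claim that, for $x\in F$, $b\in\{b(x),b'(x)\}$ and all large $j$,
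\begin{equation}\label{eq:ell}
\gamma\,b^{1/2}B_1\subset M_j(x),
\end{equation}
where $B_1$ is the unit ball. Let $Y=b^{-1/2}(X-x)\in\ran b$. Let $T$ be the first time at which $|Y|=1$ or $a$ leaves $[b/2,3b/2]$, truncated at a small fixed time. By \eqref{eq:window}, the covariance matrix $\Sigma$ of $Y_T$ is at least $\gamma I$ on $\ran b$. By \eqref{eq:cal} and $\phi_j(T,\cdot)\le\phi_j(0,\cdot)$, we have $\E f(X_T)\le C$. For small $v\in\ran b$, the density $1+Y_T\cdot\Sigma^{-1}v$ takes values in $[0,2]$ and gives $Y_T$ the mean $v$. By Jensen's inequality $f(x+b^{1/2}v)\le2C$, and \eqref{eq:ell} follows by convexity.

If $x\in x'+\frac1{64}M_j(x')$, then \eqref{eq:mac} shows that $x'\in x+\frac1{16}M_j(x)$ and that the two bodies have comparable volumes. By Fubini's theorem,
\[
|F|=\int_F\int_{x'+\frac1{64}M_j(x')}\frac{\mathrm dx\dd x'}{|\frac1{64}M_j(x')|}\le C\int_{F+B_1}\frac{|F\cap(x+\frac1{16}M_j(x))|}{|M_j(x)|}\dd x .
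\]
Choose $x_j$ at which the last integrand is at least $\gamma$. By John's lemma, there is an invertible matrix $A_j$ with $A_jB_1\subset M_j(x_j)\subset\sqrt d\,A_jB_1$. Along a subsequence, $A_j$ converges to a possibly singular matrix $A$, and the compact sets
\[
F_j=A_j^{-1}\big((F-x_j)\cap\tfrac1{16}M_j(x_j)\big)
\]
converge in the Hausdorff metric to a set $F_\infty$. We have $|F_\infty|\ge\limsup|F_j|>0$.

\emph{Step 3: the limit potential.} Subtract from $\phi_j$ a supporting affine function of $\phi_j(0,\cdot)$ at $x_j$, which affects none of \eqref{eq:dpp}--\eqref{eq:time}. Put $\Phi_j(t,y)=\phi_j(t,x_j+A_jy)\le0$. By \eqref{eq:time} and concavity, $\Phi_j(t,\cdot)\ge-C$ on the convex hull of $F_j$. Let $O$ be the interior of the convex hull of $F_\infty$. By Helly's theorem, a subsequence converges on $[0,1)\times O$ to a function $\Phi$, locally uniformly in $y$ for each $t$. The limit is concave in $y$, and convex and non-decreasing in $(1-t)^{1-p}$. By \eqref{eq:time}, $m(y)=-\partial_t^+\Phi(0,y)$ is finite on $F_\infty\cap O$.

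Use the theorems of Alexandrov, Egorov and Lusin to pick $y_0\in F_\infty\cap O$ with two properties. First, $\Phi(0,\cdot)$ is twice differentiable at $y_0$, with Hessian $2\Gamma$. Second, $y_0$ is a density point of a set on which $m$ is continuous and the difference quotients defining $m$ converge uniformly. Write $m=m(y_0)$. For fixed $t\in[0,1]$, as $\delta\to0$,
\begin{equation}\label{eq:taylor}
\delta^{-1}\big[\Phi(\delta t,y_0+\sqrt\delta h)-\Phi(0,y_0)-\sqrt\delta\,\nabla\Phi(0,y_0)\cdot h\big]\longrightarrow h\cdot\Gamma h-mt
\end{equation}
locally in measure with respect to $h$. By concavity in $h$ and monotonicity in $t$, the convergence is uniform for $|h|\le2$ and $t\le1$. For the same reasons, it remains uniform if the first $\Phi$ in \eqref{eq:taylor} is replaced by $\Phi_j$ and we let $j\to\infty$ before $\delta\to0$.

\emph{Step 4: conclusion.} For $\beta\in\Sym^d_+$ put $\mathcal H(\beta)=\Tr(\Gamma\beta)+\Tr(A\beta A^\top)^p$. Apply \eqref{eq:dpp} to a Brownian motion which, in the coordinates $y$, starts at $y_0$ and has covariance $\beta$. Stop it at time $\delta$ or at distance $\sqrt\delta$, whichever comes first, so that $\E T\ge\gamma\delta$. Letting $j\to\infty$ and then $\delta\to0$, \eqref{eq:taylor} gives $\mathcal H(\beta)\le m$.

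Now take $y_j\in F_j$ with $y_j\to y_0$, and put $b_j=b(x_j+A_jy_j)$. By \eqref{eq:mac} and \eqref{eq:ell}, the matrices $A_j^{-1}b_jA_j^{-\top}$ are bounded, and along a subsequence they converge to some $\beta$. Apply \eqref{eq:cal} at $x_j+A_jy_j$. Stop as before, and also when $a$ leaves $[(1-\eps)b_j,(1+\eps)b_j]$. By \eqref{eq:window}, we still have $\E T\ge\gamma\delta$ for small $\delta$. Letting $j\to\infty$, $\delta\to0$ and $\eps\to0$ in this order gives $\mathcal H(\beta)\ge m$. So $\beta$ maximizes $\mathcal H$, and so does the matrix $\beta'$ obtained in the same way from $b'$. Strict concavity of $\Tr a^p$ gives $A\beta A^\top=A\beta'A^\top$. This means that $b_j-b_j'\to0$, a contradiction.
\end{proof}

\section{One-dimensional case}\label{sec:one}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}(i)]
The case $p\le1/2$ is in Proposition~\ref{prop:ex}. Let $d=1$ and $p>1/2$. As before, it suffices to show that $a_0$ is a function of $X_0$ under any minimizer. By Lemma~\ref{lem:basic}(a), we may assume that $X_0$ is deterministic.

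Let $X,X'$ be independent copies of the minimizer, and for $s>0$ put $T_s=\inf\{t\ge s:X_t=X_t'\}\wedge1$. Exchange the two paths after $T_s$. This produces two martingales. The average of their laws has the same marginals and the same cost as $X$, so it is a minimizer. Its covariance is continuous by Theorem~\ref{thm:reg}, which forces $a_{T_s}=a'_{T_s}$ on $\{T_s<1\}$.

On $\{a_0+a_0'>0\}$, the quadratic variation of $X-X'$ is strictly increasing near $0$. The zeros of $X-X'$ then accumulate at $0$, so $T_s\to0$ as $s\to0$. Hence $a_0=a_0'$ almost surely. Being independent, these variables are deterministic.
\end{proof}

\begin{remark}
If $\alpha$ is smooth, the martingale property of $\alpha(t,X_t)^p$ reads $\partial_t\alpha^p+\frac12\alpha\,\partial_x^2\alpha^p=0$ along the process. This is the pressure equation of \cite[Remark 5.6]{HT}, which thus holds in this probabilistic sense for all marginals. The proof of uniqueness on the line also covers every strictly convex $C^1$ cost comparable to $a^p$, $p>1$. Indeed, the energy $a\cc'(a)-\cc(a)$ is then a homeomorphism of $[0,\infty)$, so the argument of Lemma~\ref{lem:energy} and (F3) already show that $a$ is continuous and is absorbed at $0$.
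\end{remark}

\section{Non-uniqueness and branching}\label{sec:non}

We work in $\R\times\R^{2n}$, with points $(x,y)$ and $y=(y^1,y^2)\in E_1\oplus E_2$, where $E_i\cong\R^n$. Higher dimensions are reached by adding constant coordinates. Fix an exponent
\[
\beta>2p\ \text{ if }p>1,\qquad1<\beta<2p\ \text{ if }\tfrac12<p<1,\qquad\text{and put}\quad\|y\|=(|y^1|^\beta+|y^2|^\beta)^{1/\beta}.
\]
Let $y^1,y^2\neq0$ and $a\in\Sym_+^{1+2n}$. With $g=\nabla\|y\|$, define the \emph{folded} matrix $\tilde a\in\Sym_+^{1+n}$ by
\[
\tilde a=\diag(B,\tilde t\,I_{n-1}),\qquad B=\begin{pmatrix}a_{xx}&a_{xy}\cdot g\\a_{xy}\cdot g&g\cdot a_{yy}g\end{pmatrix},\qquad\tilde t=\frac{\|y\|\Tr(a_{yy}\nabla^2\|y\|)}{n-1}.
\]
Note that $\Tr\tilde a_{yy}=\frac12\Tr(a_{yy}\nabla^2\|y\|^2)$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[folding]\label{lem:fold}
If $n$ is large enough, depending only on $p$ and $\beta$, then $\cc(\tilde a)\le\cc(a)$.
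\end{lemma}

Fix such an $n$. Along an admissible martingale, the $y^i$-block of $a_t$ vanishes for a.e.\ $t$ with $y^i_t=0$, by the occupation times formula. At such times we define $\tilde a_t$ by deleting the rows and columns of $y^i$. Thus $\cc(\tilde a_t)\le\cc(a_t)$ for a.e.\ $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $y$ be an admissible martingale in $\R^{2n}$ with $y_0=0$ and $\E\|y_1\|^2=n$. We claim that its cost is at least $n\cc(1)$. Take $x\equiv0$. If $p>1$, then $\|y\|^2$ is $C^2$ away from the origin, with bounded Hessian, and It\^o's formula gives $\E\int_0^1\Tr\tilde a=n$. If $p<1$, apply It\^o's formula to the smooth convex functions obtained by replacing $|y^i|^2$ with $|y^i|^2+\eps$ in $\|y\|^2$. Fatou's lemma then gives $\E\int_0^1\Tr\tilde a\le n$, and in this case $\cc$ is decreasing. In both cases, by Lemma~\ref{lem:fold} and Jensen's inequality,
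\[
\E\int_0^1\cc(a)\dd t\ge n\,\E\int_0^1\cc(\Tr\tilde a/n)\dd t\ge n\cc(1).
\]
Equality holds for a standard Brownian motion in $E_1$ or in $E_2$.

Let $x$ be the one-dimensional minimizer from $\frac14\delta_{-1/2}+\frac12\delta_0+\frac14\delta_{1/2}$ to $\frac12(\delta_{-1}+\delta_1)$. Its cost is finite \cite[Proposition 5.1]{HT}. Let $W$ be an independent Brownian motion in $\R^n$. Form a first martingale $(x,y)$ by placing $W$ in $E_1$ if $x_0=0$, and in $E_2$ otherwise. Form a second one by the opposite rule.

Given either of the events $\{x_0=0\}$ and $\{x_0\ne0\}$, the variable $x_1$ is a fair sign. So both martingales have the terminal law $\frac12(\delta_{-1}+\delta_1)\otimes\frac12(\mathcal N_1+\mathcal N_2)$, where $\mathcal N_i$ is the standard Gaussian law on $E_i$. They are minimizers by \eqref{eq:pinch} and the claim. For small $t>0$, given $y_t\in E_1$, the variable $x_t$ is concentrated near $0$ under the first law and near $\pm1/2$ under the second.
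\end{proof}

For (v) we need to realize a process of squared radii by a martingale in $\R^n$.

\begin{lemma}[lifting]\label{lem:lift}
Let $(x,M)$ be an admissible martingale in $\R\times\R^n$, with $x_0=0$ and covariance $\hat a$. Let $z\ge0$ satisfy $z_0=0$ and
\begin{equation}\label{eq:z}
\mathrm dz=2\sqrt z\,e\cdot\mathrm dM+\Tr\hat a_{yy}\dd t
\end{equation}
for a predictable unit vector $e$. Then there is an admissible martingale $(x',y')$ in $\R\times\R^n$, started at $0$, with cost at most $\E\int_0^1\cc(\hat a)\dd t$, such that $(x_1',|y_1'|^2)$ has the law of $(x_1,z_1)$.
\end{lemma}

\begin{proof}
Let $U$ be an independent Haar-distributed orthogonal map of $\R^n$, acting trivially on $x$. Put $Y_t=(x_t,\sqrt{z_t}\,Ue_t)$ and $b_t=U\hat a_tU^\top$. The orthogonal average of a test function is a smooth function of $(x,|y|^2)$. It\^o's formula for this function of $(x,z)$ is precisely the hypothesis of (F1) for $(Y,b)$. The bound on the cost is Jensen's inequality.
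\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
Let $\chi\in C_c^\infty((-1,1)^2)$ satisfy $\chi(\cdot,0)=0$, and $\chi(x,z)=2z$ near the origin. For $L\ge2$, put
\[
\psi(x,z)=\lambda x^2-z+\chi(x-L,z)+\chi(-x-L,z),
\]
with $\lambda>0$ so large that $\partial_x^2\psi\ge\lambda$. The Hessian of $\psi(x,|y|^2)$ is bounded, uniformly in $L$. Among admissible martingales in $\R\times\R^n$ started at $0$, consider the payoff
\begin{equation}\label{eq:payoff}
\E\Big[\psi(x_1,|y_1|^2)-\int_0^1\Tr a^p\dd t\Big].
\end{equation}
Along a maximizing sequence, $\E\int_0^1|a|^p$ is bounded, and hence so is the terminal moment of order $2p$. By tightness and lower semicontinuity of the cost \cite{TT}, a maximizer $(x,y)$ exists. It is a minimizer for its own marginals. We show that, for large $L$, the component $y$ first waits at $0$ and later moves.

\emph{Step 1: bounds independent of $L$.} Let $w=\Tr a^p$. Stopping at time $t$ on an event $A\in\F_t$ cannot increase \eqref{eq:payoff}, so $\E[\one_A\int_t^1w]\le C\,\E[\one_A\int_t^1w^{1/p}]$. As $w$ is a martingale, $w_t\le Cw_t^{1/p}$. Hence $|a|\le C$. Adding a small independent noise to $x$, on $A$ and during $[t,t+\delta]$, cannot increase \eqref{eq:payoff} either. This gives $p\,(a^{p-1})_{xx}\ge\lambda/2$, and so $a_{xx}\ge\gamma$.

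The spectral measure of $a$ in the $x$-direction thus has support in $[0,C]$, mean $a_{xx}\ge\gamma$ and variance $|a_{xy}|^2$. It follows that $(a^p)_{xx}\ge a_{xx}^p+\gamma_0|a_{xy}|^2$ for some $\gamma_0>0$. Moreover $\Tr\,(a^p)_{yy}\ge\Tr a_{yy}^p$, by Jensen's inequality in an eigenbasis of $a_{yy}$. Therefore
\begin{equation}\label{eq:gap}
\Tr a^p\ge a_{xx}^p+\Tr a_{yy}^p+\gamma_0|a_{xy}|^2 .
\end{equation}

\emph{Step 2: $y_1\ne0$ with positive probability.} If $y\equiv0$, the payoff is $\E\int_0^1(\lambda a_{xx}-a_{xx}^p)$, so $a_{xx}$ is a positive constant. Since $\partial_z\psi=1$ near $(L,0)$, the event $A=\{|x_{1-\delta}-L|<\delta\}$ satisfies $\E[\one_A\partial_z\psi(x_1,0)]>0$ for small $\delta$. On $A$, after time $1-\delta$, let $y$ be an independent Brownian motion with covariance $\eps I$. The gain is of order $\eps$ and the cost is of order $\eps^p$, a contradiction.

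\emph{Step 3: $y=0$ up to $\rho=\inf\{t:|x_t|=1\}\wedge1$.} Let
\[
u(t,x)=-1+\eps\big(\sqrt{1+x^2}+C_0(1-t)\big).
\]
First choose $C_0$ so that $\partial_tu+\frac12a_{xx}\partial_x^2u\le-\eps$. Then choose $\eps\le4\gamma_0/9$ so small that $u\le-1/2$ for $|x|\le1$. Finally choose $L$ so large that $\partial_z\psi(x,z)\le u(1,x)$ everywhere. Let $b_t\ge0$ maximize $b\mapsto u(t,x_t)b-b^p$; it vanishes before $\rho$. Put $z=|y|^2$ and $e=y/|y|$, with $e$ a fixed unit vector when $y=0$.

We build a competitor $\hat z=\theta z$ with $\theta\in[0,1]$. Given an additional Brownian motion $W$, let
\[
\mathrm dM=\theta\dd y+\big(\theta(1-\theta)a_{yy}+(1-\theta)bI\big)^{1/2}\mathrm dW .
\]
Then $(x,M)$ has covariance $\hat a=\theta a+(1-\theta)\diag(a_{xx},bI)$. Before $\rho$, take $\theta=0$ and $\hat z=0$. From $\rho$ on, let $\hat z$ solve \eqref{eq:z} with $\theta=\min(\hat z/z,1)$, until it first meets $z$. The coefficients of this scalar equation are continuous in $\hat z$, with at most linear growth. So it has a solution on an extension of the filtered space \cite{JM}, and the solution is non-negative. After the meeting time, take $\theta=1$ and $\hat z=z$.

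We have $\mathrm d\langle x,z-\hat z\rangle=2(1-\theta^{3/2})\sqrt z\,e\cdot a_{xy}\dd t$, with $1-\theta^{3/2}\le\frac32(1-\theta)$, and $|\partial_xu|\le\eps$. By It\^o's formula, the drift of $u(t,x_t)(z_t-\hat z_t)$ is at most
\[
(1-\theta)\big[-\eps z+3\eps\sqrt z\,|a_{xy}|+u(\Tr a_{yy}-nb)\big]\le(1-\theta)\big[\gamma_0|a_{xy}|^2+u(\Tr a_{yy}-nb)\big].
\]
The terminal loss $\psi(x_1,z_1)-\psi(x_1,\hat z_1)$ is at most $u(1,x_1)(z_1-\hat z_1)$. By convexity and \eqref{eq:gap},
\[
\Tr a^p-\Tr\hat a^p\ge(1-\theta)\big[\gamma_0|a_{xy}|^2+\Tr a_{yy}^p-nb^p\big].
\]
Hence the martingale which Lemma~\ref{lem:lift} associates with $\hat z$ improves \eqref{eq:payoff} by at least
\[
\E\int_0^1(1-\theta)\big[\Tr a_{yy}^p-u\Tr a_{yy}+n(ub-b^p)\big]\dd t\ge\frac12\,\E\int_0^\rho\Tr a_{yy}\dd t .
\]
Here the bracket is non-negative by the choice of $b$. By maximality, $y=0$ on $[0,\rho]$.

\emph{Step 4: two branches.} In $\R\times\R^{2n}$, consider the payoff \eqref{eq:payoff} with $\|y_1\|$ in place of $|y_1|$. Given any admissible martingale started at $0$, let $M$ have first component $\int\nabla\|y\|\cdot\mathrm dy$ and remaining components $\int\tilde t^{1/2}\mathrm dW$, where both integrands are zero when $y=0$. Then $\|y\|^2$ satisfies \eqref{eq:z}, with $e$ the first basis vector. Since $\beta>2$, Lemma~\ref{lem:fold} extends by continuity to all $y\ne0$. By Lemma~\ref{lem:lift}, the optimal payoff in $\R\times\R^{2n}$ is therefore at most the one in $\R\times\R^n$. Now place the component $y$ of our maximizer in $E_i$, where $i$ is any $\F_\rho$-measurable index. By Step 3 the result is a martingale. It maximizes the payoff, so it is a minimizer for its marginals.

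For $s>0$, let $\tau$ be the first zero of $x$ after time $s$, and let $A=\{\tau<\rho\}$. Since $a_{xx}\ge\gamma$, the probability of $A$ tends to $1$ as $s\to0$, and $x_s\ne0$ a.s.\ for almost every $s$. Fix such an $s$ for which $A\cap\{y_1\ne0\}$ has positive probability. Multiply $x$ by an independent fair sign and, on $A$, multiply it after $\tau$ by a second one. As $\psi$ is even in $x$, we still have a maximizer. On $A$, the sign of $x_s$ is now fair and independent of $\tau$ and of the path after $\tau$.

Define $P^\pm$ by taking $i=2$ on $A\cap\{\pm x_s>0\}$ and $i=1$ elsewhere. These minimizers agree on $[0,s]$. By the independence just arranged, they have the same one-time marginals. They differ on $[s,1]$, because the event $\{x_s>0,\ y_1^2\neq0\}$ is charged by $P^+$ and not by $P^-$. Finally, choose $t$ such that $\{\tau<t<\rho,\ y_1\ne0\}$ has positive probability. On $\{\tau<t<\rho\}$, the position at time $t$ has the same distribution for both signs of $x_s$. Yet $y_1^2\ne0$ has positive probability for exactly one of the signs. So neither law is Markov.
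\end{proof}

\section{Conclusion}\label{sec:con}

For power costs, the martingale Benamou--Brenier problem changes its nature at $p=1/2$ and at $p=1$. Up to the first threshold it always selects one martingale. Between the two, the only possible ambiguity is the choice of the initial covariance, and an absolutely continuous initial law removes it. Beyond the second, a degenerate direction can become active later, and a new choice can be made at that time.

Three questions are not settled here. First, we do not know whether absolute continuity of $\mu$ gives uniqueness when $p>1$ and $d\ge2$; our counterexamples have atomic initial laws. Second, we have not optimized $d_0(p)$, and unconditional uniqueness for $p>1/2$ remains open in small dimensions, already for $d=2$. Third, the arguments bypass dual attainment, so they do not give the existence or the regularity of optimal potentials.

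\appendix
\section{Proof of Lemma~\ref{lem:fold}}\label{app}

All constants, including those implicit in $\asymp$, depend only on $p$ and $\beta$. Let $s_i=|y^i|/\|y\|$, so that $s_1^\beta+s_2^\beta=1$, and let $s=\min(s_1,s_2)$. For every fixed $r>\beta$,
\begin{equation}\label{eq:slack}
1-s_1^r-s_2^r\asymp s^\beta .
\end{equation}
Let $e_0$ be the unit vector in the $x$-direction, $e_i=y^i/|y^i|\in E_i$, and $\Pi_i$ the projection on $E_i\cap e_i^\perp$. Put $\omega=s_2e_1-s_1e_2$ and $\lambda=(\beta-1)(s_1s_2)^{\beta-2}$. Differentiation gives
\[
g=s_1^{\beta-1}e_1+s_2^{\beta-1}e_2,\qquad\|y\|\nabla^2\|y\|=s_1^{\beta-2}\Pi_1+s_2^{\beta-2}\Pi_2+\lambda\,\omega\otimes\omega .
\]
Let $A$ be the compression of $a$ to the span of $e_0,e_1,e_2$. Write $A[v]=v\cdot Av$ and $t_i=\Tr(\Pi_ia)/(n-1)$. By \eqref{eq:pinch} and convexity,
\[
\cc(a)\ge\cc(A)+(n-1)\big(\cc(t_1)+\cc(t_2)\big).
\]

We have $\tilde t=s_1^{\beta-2}t_1+s_2^{\beta-2}t_2+\lambda A[\omega]/(n-1)$. In both ranges of $p$, the choice of $\beta$ ensures that $r=(\beta-2)p/(p-1)$ exceeds $\beta$. Jensen's inequality with the weights $s_1^r$, $s_2^r$ and $S=1-s_1^r-s_2^r$ gives
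\[
(n-1)\cc(\tilde t\,)\le(n-1)\big(\cc(t_1)+\cc(t_2)\big)+\Theta\,\cc(A[\omega]),\qquad\Theta=((n-1)S)^{1-p}\lambda^p\asymp n^{1-p}s^{\beta-2p}.
\]
It remains to prove that
\begin{equation}\label{eq:goal}
\cc(B)+\Theta\,\cc(A[\omega])\le\cc(A).
\end{equation}
Define $F(v)=\Tr\big(A^{1/2}(e_0\otimes e_0+v\otimes v)A^{1/2}\big)^p$. Then $\Tr B^p=F(g)$ and $F(0)=A[e_0]^p$.

\emph{The case $p>1$.} Let $\hat g=g/|g|$, and let $e$ be a unit vector orthogonal to $\hat g$ in the plane of $e_1,e_2$. By \eqref{eq:slack}, $1-|g|^2\asymp s^\beta$. By convexity of $\cc$, we have $F(g)\le|g|^2F(\hat g)+(1-|g|^2)F(0)$. By \eqref{eq:pinch}, we have $F(0)+A[\hat g]^p\le F(\hat g)$ and $F(\hat g)+A[e]^p\le\Tr A^p$. Hence
\[
\Tr A^p-F(g)\ge\gamma s^\beta A[\hat g]^p+A[e]^p .
\]
On the other hand, $|g|\ge\gamma$ and $|\omega\cdot g|=s_1s_2|s_1^{\beta-2}-s_2^{\beta-2}|\le s$. So $A[\omega]\le C(s^2A[\hat g]+A[e])$, and
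\[
\Theta A[\omega]^p\le Cn^{1-p}\big(s^\beta A[\hat g]^p+s^{\beta-2p}A[e]^p\big).
\]
Since $\beta>2p$, this gives \eqref{eq:goal} for large $n$.

\emph{The case $1/2<p<1$.} Let $m=(s_1^2+s_2^2)^{1/2}$ and $e=(s_1e_1+s_2e_2)/m$. The vectors $e$ and $\omega/m$ are orthonormal, and
\[
1-m\asymp s^\beta,\qquad|\omega\cdot g|\le s^{\beta-1},\qquad e=mg-(\omega\cdot g)\,\omega/m .
\]
Since $2p>1$, the function $F$ is convex. It is also even, so $F(0)\le F(g)$. By \eqref{eq:pinch}, $F(v)\le F(0)+A[v]^p$. Therefore
\[
F(e)\le mF(g)+(1-m)F\Big(\frac{(\omega\cdot g)\,\omega}{m(1-m)}\Big)\le F(g)+Cs^{\beta(1-2p)+2p(\beta-1)}A[\omega]^p .
\]
The last exponent equals $\beta-2p<0$. Using \eqref{eq:pinch} once more,
\[
\Tr A^p\le F(e)+A[\omega/m]^p\le F(g)+Cs^{\beta-2p}A[\omega]^p\le F(g)+\Theta A[\omega]^p
\]
for large $n$. This is \eqref{eq:goal}.\qed

\end{document}
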